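\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\Ls}{\mathscr L}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Id}{\mathbb I}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Unique continuation from an arbitrary closed set]{Strong unique continuation from an arbitrary closed set for parabolic operators with Hardy type potential}
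\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be any closed set in space-time, and let $d$ be the parabolic distance from it. We prove that a solution of
\[
|\Delta u-u_t|\le \frac{M}{d^2}|u|
\]
which vanishes to infinite order at each point of $S$ vanishes on every time slice that meets $S$. The constant $M$ is arbitrary, the principal part may have Lipschitz coefficients, and the growth of the potential is optimal. For stationary sets which cannot be approximated by planes of codimension two we also allow a critical gradient term of any size, and we show that a fixed finite order of vanishing suffices.
\end{abstract}

\maketitle

\section{Introduction}

When the potential of a second order equation blows up on a set, the inverse square of the distance from that set is the scale-invariant rate. It is therefore the natural borderline for the strong unique continuation property (sucp). In this paper we show that at this borderline the sucp holds with no restriction on the size of the potential and none on the set. The model inequality is
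\begin{equation}\label{model}
|\Delta u-u_t|\le \frac{M}{d^2}\,|u|,
\end{equation}
where $d$ is the parabolic distance from a closed set $S\subset\R^{n+1}$.

For large $M$, the earlier results known to us concern a few smooth configurations. Pan \cite{Pa} proved the sucp for $|\Delta u|\le M|x|^{-2}|u|$. Regbaoui \cite{R} allowed Lipschitz coefficients and a term $K|x|^{-1}|\nabla u|$ with $K$ small, a restriction which is necessary by an example of Alinhac and Baouendi \cite{AB}. Mazzeo's theorem on asymptotically hyperbolic manifolds \cite{Ma} treats coefficients with the same critical growth at a smooth boundary, and there $K$ can be arbitrary. For unique continuation from smooth submanifolds see also \cite{BZ}, \cite{AL}. In the parabolic setting, after Vessella's work \cite{V} on subcritical potentials, Banerjee, Garofalo and Manna \cite{BGM} settled \eqref{model} when $S$ is the time axis. Banerjee, Ganguly and Ghosh \cite{BGG} extended their theorem to coefficients which are Lipschitz in $x$ and $t$. For vanishing at one point of space-time we refer to Poon \cite{Po}, Escauriaza and Fern\'andez \cite{EF}, and Koch and Tataru \cite{KT}, whose scale-invariant hypotheses require smallness. Recent quantitative results for subcritical singular potentials can be found in \cite{ABG}.

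The proofs for large $M$ use polar coordinates, or a collar, around the singular set. No such description is available for a Cantor set, a rough boundary, or the graph of a Brownian path.

We now describe our setting. Let $\Om\subset\Rn$, $n\ge1$, be open and connected, and let $I$ be an interval of the form $(T_0,T)$ or $(T_0,T]$. We write $\|(x,t)\|=\max\{|x|,|t|^{1/2}\}$ and $Q_r(p)=\{X:\|X-p\|<r\}$. We consider $\Ls u=\tr(A\nabla^2u)-u_t$, where the real symmetric matrix $A$ satisfies
\begin{equation}\label{coef}
\Lambda^{-1}\Id\le A\le\Lambda\Id,\qquad |A(X)-A(Y)|\le\Lambda\|X-Y\|.
\end{equation}
Let $S\ne\emptyset$ be relatively closed in $\Om\times I$, and set $d(X)=\inf_{q\in S}\|X-q\|$. Given $M,K\ge0$ and $0<\delta\le1$, by a \emph{solution} we mean a function $u\in L^2_{loc}(\Om\times I)\cap H^{2,1}_{loc}((\Om\times I)\setminus S)$, possibly complex or vector valued, such that
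\begin{equation}\label{ineq}
|\Ls u|\le\frac{M}{d^2}|u|+\Big(\frac Kd+\frac{M}{d^{1-\delta}}\Big)|\nabla u|\qquad\text{in }(\Om\times I)\setminus S.
\end{equation}
Operators in divergence form are covered, since they differ from $\Ls$ by a bounded drift. In all integrals $u$ is extended by zero outside $\Om\times I$. The order of vanishing of $u$ at $p$ is
\[
\ord(u,p)=\sup\Big\{k\in\R:\int_{Q_r(p)}u^2=O(r^{2k+n+2})\ \text{as }r\to0\Big\}.
\]
We call a relatively closed set $E\subset\Om$ \emph{$c_0$-thick} if, whenever $x\in E$, $r\le1$ and $B_r(x)\subset\Om$, the set $E\cap B_r(x)$ is not contained in the $c_0r$-neighbourhood of any $(n-2)$-plane through $x$. For $n=1$ this is no condition. Lipschitz graphs, Ahlfors regular sets of dimension larger than $n-2$, and nondegenerate continua in the plane are thick. We work under any one of the following hypotheses:
\begin{itemize}
\item[(A)] $S$ is arbitrary and $K=0$;
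\item[(B)] $S=E\times I$ with $E$ arbitrary, and $K\le K_0$, where $K_0=K_0(n,\Lambda,\delta)>0$ is given in Section \ref{s:main};
\item[(C)] $S=E\times I$ with $E$ $c_0$-thick, and $K$ is arbitrary.
\end{itemize}
In all three cases $M$ is arbitrary. By the \emph{data} we mean $n,\Lambda,M,K,\delta$ and, in case (C), $c_0$.

The core of the paper is the following estimate of Schwarz lemma type, whose constants are uniform in $S$. It takes the place of the Carleman estimate in \cite[Theorem 1.1]{BGM}. We put $Q^\tau_\rho=B_\rho\times(-\rho^2/\tau,\rho^2/\tau)$.

\begin{thrm}\label{T:est}
Assume one of \emph{(A), (B), (C)}. Suppose that $(0,0)\in S$, $\overline B_1\subset\Om$, and $I\cap[-1,1]=[-1,T']$ for some $T'\in[0,1]$. There exist $\tau_0,C>1$, depending only on the data, with the following property. If $\tau\ge\tau_0$, $\tau\in\mathbb N+\frac14$, and $u$ is a solution with $\ord(u,p)>2\tau$ for every $p\in S$, then
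\begin{equation}\label{est}
\int_{Q^\tau_\rho}u^2\le(C\rho)^{4\tau+n+2}\int_{Q^\tau_1}u^2,\qquad0<\rho<1.
\end{equation}
In case \emph{(C)} it suffices that $\ord(u,p)>2\tau-3$ for every $p\in S$.
\end{thrm}

From it we deduce our main result. No uniformity in $p$ is required in its hypothesis.

\begin{thrm}\label{T:sucp}
Assume one of \emph{(A), (B), (C)}, and let $u$ be a solution with $\ord(u,p)=\infty$ for every $p\in S$. If the slice $\Om\times\{t_0\}$ meets $S$, then $u$ vanishes to infinite order at each of its points. In particular, $u(x,t_0)=0$ whenever $(x,t_0)\notin S$, and $u\equiv0$ if $S$ meets every slice.

In case \emph{(C)} there is $N_0$, depending only on the data, such that $u\equiv0$ as soon as $\ord(u,p)\ge N_0$ for every $p\in S$.
\end{thrm}

For $S=\{0\}\times I$ we recover the unique continuation theorems of \cite{BGM} and \cite{BGG}, with less regularity in time than in the latter. Here are some further special cases.

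\begin{cor}\label{C}
Let $M>0$ be arbitrary, and let $A$ satisfy \eqref{coef}. In each statement $u$ has the regularity required of a solution.
\begin{itemize}
\item[(i)] If $|\Ls u|\le M(|x|^2+|t|)^{-1}|u|$ in $B_1\times(-1,0]$ and $u$ vanishes to infinite order at the single point $(0,0)$, then $u(\cdot,0)\equiv0$.
\item[(ii)] Let $\xi:I\to\Om$ be H\"older continuous with any positive exponent. If $|\Ls u|\le M|x-\xi(t)|^{-2}|u|$ and $\int_{\{|x-\xi(t)|<r\}}u^2=O(r^k)$ for all $k$, then $u\equiv0$.
\item[(iii)] Let $A$ and $u$ be independent of $t$, and let $E\neq\emptyset$ be relatively closed in $\Om$. If $|\tr(A\nabla^2u)|\le M\dist(x,E)^{-2}|u|$ and $u$ vanishes to infinite order at each point of $E$, then $u\equiv0$. If $E$ is thick, one can add $M\dist(x,E)^{-1}|\nabla u|$ to the right-hand side, and a fixed finite order suffices.
\end{itemize}
\end{cor}

Part (iii) extends Pan's theorem from a point to every closed set. Applied to a function extended by zero across the boundary of a domain, it gives a version of Mazzeo's theorem for Lipschitz domains and for arbitrary simply connected plane domains. We also note that \eqref{model} is satisfied by the difference of two solutions of $u_t-\Delta u=\pm|u|^{m-1}u$, $m>1$, which obey the natural bound $|u|\le Cd^{-2/(m-1)}$. Two such solutions with infinite order contact on their singular set $S$ thus coincide on every slice that meets $S$, whatever its structure.

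The growth of the potential cannot be increased.

\begin{prop}\label{P:sharp}
Let $S\subset\R^{n+1}$ be closed and nonempty, and let $M(r)\to\infty$ as $r\to0$. There is a function $u$, smooth and positive off $S$, such that $u=O(d^k)$ for all $k$ and $|\Delta u-u_t|\le M(d)d^{-2}u$ wherever $d>0$ is small enough.
\end{prop}

Vanishing at a single point of $S$ is not enough in general, as shown by $u=e^{-1/|x|}$ and $E=\{0\}\cup\bigcup_k\p B_{1/k}$. Thickness cannot be dropped from (C), because the planar example in \cite{AB} gives a counterexample when $E$ is an $(n-2)$-plane. We do not determine the best $K_0$, and we do not treat a critical gradient term on non-stationary sets.

Let us describe the proof of Theorem \ref{T:est}. We do not build a Carleman weight adapted to $S$. We argue by contradiction, and select a point of $S$ and a scale at which $u$ is nearly as large as possible, measured with a Gaussian weight of degree $\tau$. In self-similar variables at that point the equation involves the Hermite operator. The vanishing at the neighbouring points of $S$ makes the singular part of the potential negligible. What is left is a bounded potential, but a large one, which the spectral gap cannot absorb. Lemma \ref{L:key} shows that its effect disappears as $\tau\to\infty$. Indeed, the potential concentrates on the linear span $L$ of the spatial projection of the blown-up set. Most Hermite modes have little mass near $L$. The remaining ones are confined by the choice of the point to a convex cone, and this forces them to vanish.

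Several ingredients are borrowed. The Gaussian weight and the reduction to the Hermite operator go back to \cite{Po}, \cite{E}, \cite{EF}, \cite{KT}. The combination of a spectral gap with a convexifying factor follows \cite{BGM}. The selection is a variant of the doubling lemma in \cite{PQS}. Lemma \ref{L:esc} is a pseudoconvexity argument in the sense of H\"ormander, applied to a defect measure. The principle that high order vanishing at several points constrains a solution at larger scales is familiar from Logunov's simplex lemma \cite{Lo}.

Section \ref{s:main} contains the proof of Theorem \ref{T:est}, with that of Lemma \ref{L:key} deferred to its end. In Section \ref{s:sucp} we prove Theorem \ref{T:sucp}, Corollary \ref{C} and Proposition \ref{P:sharp}.

\section{Proof of Theorem \ref{T:est}}\label{s:main}

We first fix some notation. The symbols $\nabla$, $\dv$, $\Delta$ refer to the space variables, and $H^{2,1}$ is the class of $f$ with $f,\nabla f,\nabla^2f,f_t\in L^2$. Norms of functions are $L^2$ norms, and products of vector valued functions are inner products. We write $Q_r=Q_r(0)$. To a point $(y,t)$ with $t<0$ we associate
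\[
s=-t,\qquad z=\frac y{\sqrt s},\qquad\sigma=-\log s,\qquad\vf(y,t)=-\log s-\frac{|y|^2}{8s}=\sigma-\frac{|z|^2}8.
\]
Throughout, $h=1/\tau$ and
\[
\Hc=-h\Delta_z+\frac{\tau}{16}|z|^2-\frac n4.
\]
If $\mathsf H_k$ are the normalised Hermite functions and $e_k(\xi)=(\tau/4)^{1/4}\mathsf H_k(\sqrt\tau\xi/2)$, the products $e_\alpha(z)=\prod_ie_{\alpha_i}(z_i)$ form an orthonormal basis, and $\Hc e_\alpha=\frac{|\alpha|}2e_\alpha$. Hence $\tau\in\mathbb N+\frac14$ has distance $\frac14$ from the spectrum of $\Hc$.

We will use the following Rellich type identity three times.

\begin{lemma}\label{L:rel}
Let $\Ac=-h\dv(g\nabla\,\cdot)+W$ and $\Tc=\p_\sigma+Z\cdot\nabla$, where the symmetric matrix $g$, the function $W$ and the vector $Z$ are real and locally Lipschitz in $(z,\sigma)$. If $w\in H^{2,1}$ has compact support, then, summing over repeated indices,
\begin{align*}
2\int\Ac w\,\Tc w&=\int\Big[2h\,g_{ik}\,\p_iZ_l\,\p_kw\,\p_lw-h(\Tc g)\nabla w\cdot\nabla w-(\Tc W)w^2\Big]\\
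&\quad-\int(\dv Z)\big(h\,g\nabla w\cdot\nabla w+Ww^2\big).
\end{align*}
\end{lemma}

\begin{proof}
By density we can take $w$ smooth. The left-hand side equals $\int2h\,g\nabla w\cdot\nabla\Tc w+W\Tc(w^2)$. Now use $\p_i\Tc w=\Tc\p_iw+\p_iZ_l\,\p_lw$ and $\int\Tc f=-\int f\dv Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:est}]
We fix some absolute constants. First choose $R_1\ge2$ and $\ve_1>0$ with
\begin{equation}\label{c1}
2e^{18}(R_1+2)^2e^{-R_1}<1,\qquad50e^{17}\ve_1^2<1.
\end{equation}
Let $C_1=4e^{(R_1+2)^2/8}$ and $\kappa=e^{-18}/C_1$. Then choose $R\ge R_1+2$ and $\ve>0$ with
\begin{equation}\label{c2}
8eR^2e^{-R^2/32}<\kappa,\qquad50e\,\ve^2<\kappa.
\end{equation}
We also set $\gamma=\delta/4$ and $\nu=2\tau+\frac{n+2}2$.

Suppose that the theorem fails for some data. Then for every $j\in\mathbb N$ there is a counterexample to \eqref{est} with $\tau\ge j$ and $C=j$. We mostly omit the index $j$, and pass to subsequences freely. Limits refer to $j\to\infty$, and statements about a fixed bounded set hold for large $j$. Unless otherwise stated, constants $C,c>0$ may depend on the data and on that set, but not on $j$.

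We replace $t$ by the variable $\tau t$, keep the names $u,S,A$, and normalise $u$. The cylinder $Q^\tau_\rho$ becomes $Q_\rho$, and we have
\begin{equation}\label{fail}
\|u\|_{L^2(Q_1)}=1,\qquad\|u\|_{L^2(Q_\rho)}>(j\rho)^\nu.
\end{equation}
In particular, $\rho<1/j$.

\medskip
\noindent\emph{Step 1: choice of a point and a scale.} For $p=(x_p,t_p)\in S\cap\overline Q_{1/2}$ and $0<r\le(2R\sqrt\Lambda)^{-1}$, let
\[
u_{p,r}(y,t)=u\big(x_p+rA(p)^{1/2}y,\ t_p+r^2t\big),\qquad\Phi_r=\tau\vf+\tau(r^2s)^\gamma,
\]
and define
\[
F_1(p,r)=r^{-2\tau}\Big(\int_0^1\!\!\int_{|z|<R}e^{2\Phi_r}u_{p,r}^2\,dz\,d\sigma\Big)^{1/2},\qquad F_2(p,r)=\kappa^\tau r^{-2\tau}\|u_{p,r}\|_{L^2(Q_1)}.
\]
Let $F=\omega(r)\max\{F_1,F_2\}$, where $\omega\equiv1$ in cases (A) and (B), and $\omega(r)=\min\{1,r/\rho\}^3$ in case (C). Then
\begin{equation}\label{Fup}
F(p,r)\le\omega(r)\,(C/r)^\nu\,\|u\|_{L^2(Q_{R\sqrt\Lambda r}(p))}\le(C/r)^\nu.
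\end{equation}
The function $F(p,\cdot)$ is continuous, and it tends to zero as $r\to0$ by the hypothesis on $\ord(u,p)$. Let $r(p)$ be a point where it is maximal, and put $\mm(p)=F(p,r(p))^{-1/\nu}\in(0,\infty]$. By \eqref{fail} we have $F(0,\sqrt\Lambda\rho)\ge(cj)^\nu$. Together with \eqref{Fup}, this gives
\[
r(p)\le C\mm(p),\qquad\mm(0)\le C/j.
\]

Let $N=j^{1/4}$ and $p_0=0$. Given $p_k$, write $r_k=r(p_k)$. If some $q\in S$ satisfies
\[
\|q-p_k\|\le Nr_k,\qquad\mm(q)<(1-1/N)\,\mm(p_k),
\]
we set $p_{k+1}=q$. Otherwise we stop. Since $r_k\le Cj^{-1}(1-1/N)^k$, we have $\sum Nr_k\le Cj^{-1/2}$, so all the points considered lie in $Q_{1/2}$.

We claim that the process stops. In this paragraph $j$ is fixed and constants may depend on it. If the process does not stop, then $p_k\to p_\infty\in S$. As $F(p_k,r_k)\ge1$, \eqref{Fup} yields $\|u\|_{L^2(Q_{Cr_k}(p_k))}\ge c\,r_k^{\nu_0}$, where $\nu_0=\nu$ in cases (A), (B) and $\nu_0=\nu-3$ in case (C). Since $r_k\to0$, there are infinitely many $k$ such that $r_i\le r_k$ for all $i\ge k$. For these $k$, and any $0<\eta<1$,
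\[
\|p_k-p_\infty\|\le Nr_k^{1-\eta}\sum_ir_i^\eta\le C_\eta r_k^{1-\eta}.
\]
Thus the norm of $u$ on the cylinder of centre $p_\infty$ and radius $C'_\eta r_k^{1-\eta}$ is at least $c\,r_k^{\nu_0}$. Since $\eta$ is arbitrary, $\ord(u,p_\infty)\le\nu_0-\frac{n+2}2$, against the hypothesis. This proves the claim.

From now on $p$ is the last point and $r=r(p)$. Then $r\to0$, and for all admissible $r'$ we have
\begin{equation}\label{max}
F(p,r')\le F(p,r),\qquad F(q,r')\le e^{o(\tau)}F(p,r)\quad\text{if }q\in S,\ \|q-p\|\le Nr.
\end{equation}

\medskip
\noindent\emph{Step 2: the rescaled solution.} Let
\[
U=\frac{\omega(r)\,u_{p,r}}{r^{2\tau}F(p,r)},\qquad\Phi=\Phi_r=\tau\vf+\phi(\sigma),\qquad\phi(\sigma)=\lambda e^{-\gamma\sigma},\qquad\lambda=\tau r^{2\gamma}.
\]
Denote by $S_j$ the set $S$ in the variables $(y,t)$, by $D$ the parabolic distance from $S_j$, and by $T_j\ge0$ the final time. Since $0\in S_j$, we can assume that $D$ converges locally uniformly to the distance from a closed set $S_\infty\ni0$. We record three consequences of \eqref{max}.

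First, replacing $r$ by $e^{-\sigma_0/2}r$ in $F_1$ amounts to replacing the interval $(0,1)$ by $(\sigma_0,\sigma_0+1)$. Therefore
\begin{equation}\label{P1}
\int_{\sigma_0}^{\sigma_0+1}\!\!\int_{|z|<R}e^{2\Phi}U^2\,dz\,d\sigma\le
\begin{cases}1&\text{in cases (A), (B)},\\ \max\{1,e^{3\sigma_0}\}&\text{in case (C)}.\end{cases}
\end{equation}
Next, for $q$ as in \eqref{max} we have $A(q)^{-1/2}A(p)^{1/2}\to\Id$. Taking $r'=\frac{11}{10}\varrho r$ and using $F_2$, we find for each fixed $\varrho>0$, uniformly for $q$ in a bounded part of $S_j$,
\begin{equation}\label{P2}
\|U\|_{L^2(Q_\varrho(q))}\le(2\varrho^2/\kappa)^\tau.
\end{equation}
If $\Kc$ is bounded and $\eta>0$ is fixed, then $\Kc\cap\{D\le3\eta\}$ is covered by a bounded number of cylinders $Q_{5\eta}(q)$ with $q\in S_j$. Hence
\begin{equation}\label{P2b}
\|U\|_{L^2(\Kc\cap\{D\le3\eta\})}\le C(50\eta^2/\kappa)^\tau.
\end{equation}
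Finally, let $q=(b,\beta)\in S_\infty$. Every $(y,t)$ with $t<\beta$ and $|y-b|<R\sqrt{\beta-t}$ has a neighbourhood $\mathcal O$, independent of $j$, such that
\begin{equation}\label{P3}
\|e^{\tau\vf(\cdot-q)}U\|_{L^2(\mathcal O)}\le e^{o(\tau)}.
\end{equation}
To see this, use the bound on $F_1$ at points $q_j\in S_j$ converging to $q$, with $r'=\varrho r$ and $\varrho^2/e<\beta-t<\varrho^2$. Near $(y,t)$, the logarithms of the corresponding weights equal $\tau\vf(\cdot-q)+o(\tau)$.

We now rewrite \eqref{ineq}. Let $P=\p_t-h\tr(a\nabla^2\,\cdot)$, where $a$ is the matrix $A(p)^{-1/2}AA(p)^{-1/2}$ in the variables $(y,t)$. Then $P$ corresponds to $-hr^2\Ls$, and
\begin{equation}\label{a}
a(0,0)=\Id,\qquad|a(y,t)-a(y',t')|\le Cr\big(|y-y'|+\sqrt{h|t-t'|}\big).
\end{equation}
The original distance satisfies $d\ge r\sqrt{h/\Lambda}\,D^*$, where
\[
D^*(y,t)=\inf_{(b,\beta)\in S_j}\max\{\sqrt\tau\,|y-b|,\ |t-\beta|^{1/2}\}\ge D(y,t).
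\]
In cases (B) and (C) we have $D^*=\sqrt\tau D$. In all cases it follows that
\begin{equation}\label{PU}
|PU|\le V|U|+\Big(\frac{C(n,\Lambda)K}{D}+\frac{Cr^\delta\sqrt\tau}{D^{1-\delta}}\Big)|h\nabla U|,\qquad V=\frac{\Lambda M}{(D^*)^2}.
\end{equation}

We will need an interior estimate. Let $\Kc\subset\{D\ge c,\ t\le T_j\}$ be uniformly bounded, and let $\Kc'$ be its parabolic $4\sqrt h$-neighbourhood. If $|\nabla\Psi|+|\Psi_t|\le C\tau$ on $\Kc'$, then
\begin{equation}\label{int}
\|e^\Psi h\nabla U\|_{L^2(\Kc)}+\|e^\Psi h^2\nabla^2U\|_{L^2(\Kc)}\le C\|e^\Psi U\|_{L^2(\Kc')}.
\end{equation}
Indeed, on a box $B_{2h}(y_0)\times(t_0-4h,t_0]$ the function $\Psi$ has bounded oscillation. The substitution $(y,t)=(y_0,t_0)+h(y',t')$ turns \eqref{PU} into a parabolic inequality with bounded lower order terms and uniformly continuous principal part. We apply the interior $H^{2,1}$ estimate \cite[Chapter VII]{Li} and sum over boxes with bounded overlap.

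\medskip
\noindent\emph{Step 3: the maximum is realised by $F_1$.} We show that
\begin{equation}\label{F2}
\kappa^\tau\|U\|_{L^2(Q_1)}\to0.
\end{equation}
In this step we work in $t\le\min\{1,T_j\}$. By mollifying a characteristic function we obtain a cut-off $\zeta$, with derivatives bounded independently of $j$, which equals $1$ on $\{|y|\le R_1,\ t\ge-2,\ D\ge2\ve_1\}$ and is supported in $\{|y|\le R_1+1,\ t\ge-3,\ D\ge\ve_1\}$. Let $\psi=-\sqrt{1+|y|^2}-3t$ and $w=e^{\tau\psi}\zeta U$. We integrate by parts and discard the nonnegative term at the final time. Since $\frac12\Id\le a\le2\Id$, this gives
\begin{align*}
\int e^{\tau\psi}w\,\big(\p_t-h\dv(a\nabla\,\cdot)\big)(\zeta U)&\ge\tau\int\big[(3-a\nabla\psi\cdot\nabla\psi)w^2+h^2a\nabla w\cdot\nabla w\big]\\
&\ge\frac\tau2\big(\|w\|^2+\|h\nabla w\|^2\big).
\end{align*}
By \eqref{a}--\eqref{int}, the left-hand side is at most
\[
C\sqrt\tau\,\|w\|\big(\|w\|+\|h\nabla w\|+\|e^{\tau\psi}U\|_{L^2(\Kc)}\big),
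\]
where $\Kc$ is the part of $B_{R_1+2}\times(-4,1]$ on which $|y|\ge R_1-1$, or $t<-1$, or $D\le3\ve_1$. Hence $\|w\|\le\|e^{\tau\psi}U\|_{L^2(\Kc)}$.

We have $\psi\le12-|y|$ on $\Kc$ and $\psi\ge-5$ on $Q_1$. We estimate the three parts of $\Kc$ by \eqref{P2}, \eqref{P1} and \eqref{P2b}, respectively, noting that $e^{-\vf}\le C_1$ and $|z|<R$ on the second part. Using \eqref{P2b} also on $Q_1\cap\{D\le2\ve_1\}$, we obtain
\[
\kappa^\tau\|U\|_{L^2(Q_1)}\le Ce^{17\tau}\Big[\big(2(R_1+2)^2e^{1-R_1}\big)^\tau+(\kappa C_1)^\tau+(50\ve_1^2)^\tau\Big].
\]
By \eqref{c1} and the choice of $\kappa$, this proves \eqref{F2}. The normalisation of $U$ now implies
\begin{equation}\label{one}
\int_0^1\!\!\int_{|z|<R}e^{2\Phi}U^2\,dz\,d\sigma=1.
\end{equation}

\medskip
\noindent\emph{Step 4: self-similar variables.} From here on we integrate with respect to $dz\,d\sigma$. A sequence of functions is called bounded, or is denoted by $o(1)$, if it is bounded, or tends to zero, in $L^2(\Rn\times J)$ for every bounded interval $J$.

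For $s_0/e\le s\le s_0$ we have $e^\vf\le(e/s_0)e^{-|z|^2/8}$ and $\phi=o(\tau)$. We apply \eqref{P2} with $q=0$ and $\varrho=2R\sqrt{s_0}$, and \eqref{P2b} with $\eta=\ve\sqrt{s_0}$. In view of \eqref{c2}, the norm of $e^\Phi U$ is $O(e^{-c\tau})$, locally in $\sigma$, on
\begin{equation}\label{small}
\{R/2\le|z|\le2R\}\cup\{|z|\le2R,\ D\le3\ve\sqrt s\}.
\end{equation}
We take a new cut-off $0\le\zeta\le1$, with derivatives locally bounded independently of $j$, equal to $1$ on $\{|z|\le\frac34R,\ D\ge2\ve\sqrt s\}$ and supported in $\{|z|\le R,\ D\ge\ve\sqrt s\}$. We set
\[
v=\zeta e^\Phi U.
\]
By \eqref{P1}, \eqref{int} and \eqref{one}, the sequences $v$, $h\nabla v$ and $h^2\nabla^2v$ are bounded, and
\begin{equation}\label{mass}
\int_0^1\!\!\int v^2\to1.
\end{equation}
By \eqref{int} and \eqref{small}, all terms in which a derivative falls on $\zeta$ are exponentially small.

Let $\widetilde\nabla=\nabla+\tau z/4$. Since $s\p_t=\p_\sigma+\frac12z\cdot\nabla$, a computation gives
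\[
se^\Phi P(e^{-\Phi}v)=\Pc v-h\tr\big((a-\Id)\widetilde\nabla^2v\big),\qquad\Pc=\p_\sigma+\Hc-\tau-\phi'.
\]
Thus \eqref{PU} becomes
\begin{equation}\label{Pv}
\big|\Pc v-h\tr\big((a-\Id)\widetilde\nabla^2v\big)\big|\le sV|v|+(C_2K+Cr^\delta\sqrt\tau)(|v|+|h\nabla v|)+o(1).
\end{equation}
Here $C_2$ depends only on $n$ and $\Lambda$, and not on $J$, because $D\ge\ve\sqrt s$ and $|z|\le R$ on $\supp v$. For the same reason $sV\le\Lambda M/\ve^2$ there. We define $K_0=\sqrt\delta/(32C_2)$.

\medskip
\noindent\emph{Step 5: removing the variable coefficients.} We show that $\lambda$ is bounded. Let $w=\chi(\sigma)v$, where $\chi\in C_0^\infty(\R)$ equals $1$ on $[0,1]$, and let $g(z,\sigma)=a(e^{-\sigma/2}z,0)$. By \eqref{a}, on $\supp w$ we have
\[
|g-\Id|+|\nabla g|+|\p_\sigma g|\le Cr,\qquad|a-g|\le Cr\sqrt h.
\]
Define $\Ac$ and $\Tc$ as in Lemma \ref{L:rel}, with
\[
Z=-\tfrac12(g-\Id)z,\qquad W=\frac\tau{16}\big(|z|^2-(g-\Id)z\cdot z\big)-\frac n4-\tau-\phi'.
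\]
Expanding $\widetilde\nabla^2$, we see that $\Ac w+\Tc w$ differs from $\Pc w-h\tr((a-\Id)\widetilde\nabla^2w)$ by a function of norm $O(r\sqrt\tau)$. So \eqref{Pv} gives $\|\Ac w+\Tc w\|^2\le C+Cr^{2\delta}\tau$. On the other hand, $W=O(\tau)$, $\Tc W=-\phi''+O(r\tau)$ and $h\|\nabla w\|^2=O(\tau)$. Lemma \ref{L:rel} and \eqref{mass} then yield
\[
\|\Ac w+\Tc w\|^2\ge2\int\Ac w\,\Tc w=\int\phi''w^2+O(r\tau)\ge c\lambda-Cr\tau.
\]
As $\lambda=\tau r^{\delta/2}$ and $r\to0$, both $r\tau$ and $r^{2\delta}\tau$ are $o(\lambda)$. Therefore $\lambda$ is bounded, and then $r\tau\to0$ and $r^{2\delta}\tau\to0$. The term containing $a-\Id$ in \eqref{Pv} has norm $O(r\tau)$, so we arrive at
\begin{equation}\label{final}
|\Pc v|\le sV|v|+C_2K(|v|+|h\nabla v|)+o(1).
\end{equation}
In particular, $\Pc v$ is bounded.

\medskip
\noindent\emph{Step 6: the spectral gap.} For compactly supported $w$, Lemma \ref{L:rel} with $Z=0$ gives
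\begin{equation}\label{gap}
\|\Pc w\|^2=\|w_\sigma\|^2+\|(\Hc-\tau-\phi')w\|^2+\int\phi''w^2\ge\frac\delta{64}\|w\|^2.
\end{equation}
For the last inequality, note that where $|\phi'|\le\frac18$ the number $\tau+\phi'$ has distance at least $\frac18$ from the spectrum of $\Hc$, while elsewhere $\phi''=\gamma|\phi'|\ge\delta/32$. Since $M$ is arbitrary, \eqref{gap} cannot absorb the term $sV|v|$ in \eqref{final}. This is the main difficulty, and the next lemma removes it.

\begin{lemma}\label{L:key}
In cases \emph{(A)} and \emph{(B)} one has $sVv=o(1)$. In case \emph{(C)} one has $v=o(1)$.
\end{lemma}

Assume the lemma for the moment. In case (C) it contradicts \eqref{mass}. In the other two cases fix $k\in\mathbb N$, and let $\chi(\sigma)$ be the piecewise linear function which equals $1$ on $[0,1]$ and $0$ outside $[-k,k+1]$. Multiplying the bounded sequence $\Pc v$ by $h\chi^2v$ and integrating, we find
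\[
\|\chi h\nabla v\|^2=\int\chi^2(1-|z|^2/16)v^2+o(1)\le\|\chi v\|^2+o(1).
\]
We apply \eqref{gap} to $\chi v$, and use \eqref{final}, Lemma \ref{L:key} and $K\le K_0$. The result is
\[
\frac{\sqrt\delta}8\|\chi v\|\le\frac{\sqrt\delta}{16}\|\chi v\|+\|\chi'v\|+o(1).
\]
By \eqref{P1} we have $\|\chi'v\|^2\le2/k$, and by \eqref{mass} we have $\|\chi v\|\ge1-o(1)$. For large $k$ this is a contradiction. The theorem is thus reduced to Lemma \ref{L:key}.
\end{proof}

The proof of Lemma \ref{L:key} rests on two facts about the Hermite operator. The first says that a function which oscillates rapidly across a subspace has little mass near it. We write $z=(z',z'')\in\R^\ell\times\R^{n-\ell}$.

\begin{lemma}\label{L:her}
Let $0\le\ell<n$, $0<\eta<1$ and $\tau\in\mathbb N+\frac14$. Let $\Pi$ be the orthogonal projection onto the closed span of those $e_\alpha$ with $\alpha_i\le\eta\tau$ for all $i>\ell$. Then, for $f$ in the domain of $\Hc$,
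\[
\int_{|z''|\le\eta}(f-\Pi f)^2\,dz\le C(n)\sqrt\eta\,\|(\Hc-\tau)f\|^2_{L^2(\Rn)}.
\]
\end{lemma}

\begin{proof}
For $k\ge1$ the function $(2k+1-\xi^2)\mathsf H_k^2+(\mathsf H_k')^2$ has derivative $-2\xi\mathsf H_k^2$. It is therefore maximal at $0$, where it is $O(\sqrt k)$ by Stirling's formula. This gives the classical bound $\mathsf H_k(\xi)^2\le Ck^{-1/2}$ for $|\xi|\le\sqrt k$. Consequently, $\int_{-\eta}^\eta e_k^2\le C\sqrt\eta$ when $k>\eta\tau$.

Let $f_m=\sum_{|\alpha|=m}c_\alpha e_\alpha$ be the component of $f$ in the $m$-th eigenspace. Write $f_m-\Pi f_m=\sum_{i>\ell}f_{m,i}$, where $f_{m,i}$ collects the terms for which $i$ is the first index larger than $\ell$ with $\alpha_i>\eta\tau$. Two distinct multi-indices of the same length differ in some entry other than the $i$-th. The terms of $f_{m,i}$ are thus orthogonal on the slab $\{|z_i|\le\eta\}$, and we get
\[
\|f_m-\Pi f_m\|_{L^2(|z''|\le\eta)}\le C\eta^{1/4}\|f_m\|.
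\]
We sum in $m$, using the Cauchy--Schwarz inequality and $\sum_m(\frac m2-\tau)^{-2}\le C$.
\end{proof}

The second fact is a uniqueness statement for limit measures. If $\mu$ is a Radon measure on $\R^\ell\times\R$ supported in $\{|z|\le R\}$, let $\Gamma(\mu)$ be the compact set of all limits of sequences $z_k$ with $(z_k,\sigma_k)\in\supp\mu$ and $\sigma_k\to-\infty$. We call a pair $(\psi,\vartheta)$ of smooth functions of $z$ \emph{admissible} if $\nabla^2\psi\ge\vartheta\Id$, and we set
\[
\Theta[\psi,\vartheta]=\vartheta\Big(4-\frac{|z|^2}4\Big)-\frac14z\cdot\nabla\psi.
\]

\begin{lemma}\label{L:esc}
Let $\ell\ge1$, and let $\Hc$ denote the Hermite operator above in dimension $\ell$, with $\tau=\tau_j\to\infty$. Let $w=w_j\in H^{2,1}_{loc}$ be supported in $\{|z|\le R\}$ and take values in a Euclidean space which may depend on $j$. Let $\mathcal E=\mathcal E_j$ be constant real diagonal matrices with $h\mathcal E\to0$ in operator norm. Suppose that $w$ and $h\nabla w$ are bounded, that $w^2dz\,d\sigma\rightharpoonup\mu$, and that for $\sigma$ in any bounded interval $J$
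\begin{equation}\label{wq}
|(\p_\sigma+\Hc-\tau+\mathcal E)w|\le C_J(|w|+|h\nabla w|)+o(1).
\end{equation}
If some admissible pair satisfies $\Theta[\psi,\vartheta]>0$ on $\Gamma(\mu)$, then $\mu=0$.
\end{lemma}

\begin{proof}
We multiply the bounded sequence $(\p_\sigma+\Hc-\tau+\mathcal E)w$ by $hw$ times a test function and integrate by parts. This shows that
\begin{equation}\label{en}
|h\nabla w|^2dz\,d\sigma\rightharpoonup(1-|z|^2/16)\,\mu.
\end{equation}
Let $\Psi=\psi(z)+f(\sigma)$ with $f$ smooth. Fix $\chi\in C_0^\infty(\R)$ and $m>0$, and put $\tilde w=\chi(\sigma)e^{m\Psi}w$. Then
\[
e^{m\Psi}(\p_\sigma+\Hc-\tau+\mathcal E)(\chi w)=\Ac\tilde w+\Tc\tilde w+o(1),
\]
where $\Ac$ and $\Tc$ correspond to
\[
g=\Id,\qquad Z=2hm\nabla\psi,\qquad W=\frac\tau{16}|z|^2-\frac\ell4-\tau+\mathcal E-mf'.
\]
Lemma \ref{L:rel}, applied to each component, gives
\begin{align*}
2\int\Ac\tilde w\,\Tc\tilde w&=m\int\Big[4h^2\,\nabla^2\psi\,\nabla\tilde w\cdot\nabla\tilde w+\Big(f''-\frac14z\cdot\nabla\psi\Big)\tilde w^2\Big]\\
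&\quad-2m\int\Delta\psi\,\big(|h\nabla\tilde w|^2+hW\tilde w\cdot\tilde w\big).
\end{align*}
Since $h\nabla\tilde w=\chi e^{m\Psi}h\nabla w+o(1)$, the last integral tends to zero by \eqref{en}. The left-hand side is at most $\|\Ac\tilde w+\Tc\tilde w\|^2$. Letting $j\to\infty$ and using \eqref{wq} and \eqref{en}, we obtain, with $\Theta=\Theta[\psi,\vartheta]$,
\begin{equation}\label{carl}
m\int(f''+\Theta)\chi^2e^{2m\Psi}d\mu\le C\int(\chi^2+\chi'^2)e^{2m\Psi}d\mu,
\end{equation}
where $C$ does not depend on $m$.

By hypothesis there are $c>0$ and $\sigma_1$ such that $\Theta\ge2c$ on $\supp\mu\cap\{\sigma\le\sigma_1\}$. We choose $f$ so that $f''\ge-c$ everywhere, $f''=-c$ for $\sigma\le\sigma_1-1$, and $f''\ge c+\max_{|z|\le R}|\Theta|$ for $\sigma\ge\sigma_1$. Then $f''+\Theta\ge c$ on $\supp\mu$.

Suppose that $(z_0,\sigma_0)\in\supp\mu$. After subtracting a large multiple of $\sigma$ from $f$, we have $\Psi\le\Psi(z_0,\sigma_0)-1$ on $\overline B_R\times[\sigma_0+1,\sigma_0+2]$. Since $f\to-\infty$ quadratically as $\sigma\to-\infty$, the same bound holds on $\overline B_R\times[\sigma_2-1,\sigma_2]$ for some $\sigma_2<\sigma_0$. We take $\chi$ equal to $1$ on $[\sigma_2,\sigma_0+1]$ and supported in $[\sigma_2-1,\sigma_0+2]$. For large $m$, \eqref{carl} gives
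\[
\int\chi^2e^{2m\Psi}d\mu\le C'e^{2m(\Psi(z_0,\sigma_0)-1)}.
\]
Letting $m\to\infty$, we see that $\mu$ vanishes near $(z_0,\sigma_0)$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:key}]
In case (B) we have $sV\le\Lambda M/(\tau\ve^2)$ on $\supp v$, and there is nothing to prove. In the other cases let
\[
L=\operatorname{span}\{b:(b,\beta)\in S_\infty\text{ for some }\beta\},\qquad\ell=\dim L.
\]
After a rotation, $L=\{z''=0\}$. We choose $(b_i,\beta_i)\in S_\infty$ such that $b_1,\dots,b_\ell$ is a basis of $L$, and put $b_*=\sum b_i$. We can assume that $v^2dz\,d\sigma\rightharpoonup\mu$. By \eqref{small}, $\mu$ is supported in $\{|z|\le R/2\}$.

We first locate $\Gamma(\mu)$. Fix $q=(b,\beta)\in S_\infty$. If $Y=(y,t)$ satisfies $|z|\le R/2$ and $s$ is large, then \eqref{P3} applies at $Y$. If moreover $\vf(Y-q)>\vf(Y)$, it shows that $v$ is exponentially small near $Y$. Hence $\vf(Y-q)\le\vf(Y)$ on $\supp\mu$ for large $s$. Now, as $s\to\infty$,
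\[
\vf(Y-q)-\vf(Y)=-\log\Big(1+\frac\beta s\Big)+\frac{|z|^2}8-\frac{|z-b/\sqrt s|^2}{8(1+\beta/s)}=\frac{z\cdot b}{4\sqrt s}+O(s^{-1}).
\]
When $b=0$, the same quantity equals $\beta(|z|^2-8)/(8s)+O(s^{-2})$. The first expansion gives $z\cdot b_i\le0$ on $\Gamma(\mu)$ for each $i$, and so
\begin{equation}\label{cone}
-z\cdot b_*=\sum_i|z\cdot b_i|\ge c|z'|\qquad\text{on }\Gamma(\mu).
\end{equation}

\medskip
\noindent\emph{Case} (A). We claim that $D^*\to\infty$ uniformly on compact subsets of $\{y\notin L,\ t<0\}$. Otherwise, there would be a bounded sequence of points of $S_j$ whose space components converge to a point outside $L$, against the definition of $L$. By a diagonal argument we can therefore choose $\eta=\eta_j\to0$ so that $sV\to0$ uniformly on $\{|z|\le R,\ |z''|\ge\eta,\ \sigma\in J\}$ for every bounded $J$.

Let $\Pi$ be the projection in Lemma \ref{L:her}, or the identity if $\ell=n$. The equality in \eqref{gap}, applied to $\chi(\sigma)v$, shows that $(\Hc-\tau)v$ is bounded. Since $sV\le C$ on $\supp v$, Lemma \ref{L:her} gives
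\begin{equation}\label{red}
sV|v|\le C|\Pi v|+o(1).
\end{equation}
It remains to prove that $\Pi v=o(1)$. If $\ell=0$, then $\Hc\le\tau/2$ on the range of $\Pi$, and this follows from the boundedness of $(\Hc-\tau)v$.

If $\ell\ge1$, let $w(z',\sigma)$ be the vector with components $\int v(z',z'',\sigma)e_\alpha(z'')\,dz''$, where $\alpha$ runs over the multi-indices in $n-\ell$ variables with all entries at most $\eta\tau$. For $\ell=n$ this means $w=v$. Then $w^2=\int(\Pi v)^2dz''$. We insert \eqref{red} in \eqref{final}, recall that $K=0$ and that $\phi'$ is locally bounded, and take $L^2$ norms in $z''$. This gives \eqref{wq} in the variables $(z',\sigma)$, with $\mathcal E=\operatorname{diag}(|\alpha|/2)$ and $0\le h\mathcal E\le n\eta\to0$.

Any limit measure $\mu'$ of $w^2$ is dominated by the projection of $\mu$, so $\Gamma(\mu')$ is contained in the projection of $\Gamma(\mu)$. For $\eta_0>0$ the pair $\psi=z'\cdot b_*+\eta_0|z'|^2$, $\vartheta=2\eta_0$ is admissible. By \eqref{cone}, on $\Gamma(\mu')$ we have
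\[
\Theta[\psi,\vartheta]=-\tfrac14z'\cdot b_*+\eta_0(8-|z'|^2)\ge\big(\tfrac c4-\eta_0R\big)|z'|+8\eta_0.
\]
This is positive for small $\eta_0$. Lemma \ref{L:esc} gives $\mu'=0$, that is, $\Pi v=o(1)$.

\medskip
\noindent\emph{Case} (C). The set $E\cap B_r(x_p)$ lies within distance $o(r)$ of the plane $x_p+A(p)^{1/2}L$. Thickness therefore forces $\ell\ge n-1$. Moreover $(0,-1)\in S_\infty$, so the second expansion above gives $|z|^2\ge8$ on $\Gamma(\mu)$. By \eqref{final}, the sequence $w=v$ satisfies \eqref{wq} in all $n$ variables, with $\mathcal E=0$.

The admissible pair $\psi_1=z\cdot b_*-|z|^2$, $\vartheta_1=-2$ satisfies
\[
\Theta[\psi_1,\vartheta_1]=-\tfrac14z\cdot b_*+|z|^2-8\ge0\qquad\text{on }\Gamma(\mu).
\]
By \eqref{cone}, equality requires $z'=0$ and $|z|^2=8$. As $\ell\ge n-1$, there are at most two such points $z_\pm$. Take an admissible pair with $\psi_2=|z-z_\pm|^2$ and $\vartheta_2=2$ near $z_\pm$. Then $\Theta[\psi_2,\vartheta_2](z_\pm)=4$. By compactness, for small $\eta_0>0$ we have $\Theta[\psi_1+\eta_0\psi_2,\vartheta_1+\eta_0\vartheta_2]>0$ on $\Gamma(\mu)$. Lemma \ref{L:esc} gives $\mu=0$, that is, $v=o(1)$.
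\end{proof}

\section{Proof of Theorem \ref{T:sucp}}\label{s:sucp}

Since the constant in \eqref{est} does not depend on $\tau$, we can let $\tau\to\infty$ with $\rho$ fixed. This gives the following local statement.

\begin{lemma}\label{L:loc}
In the setting of Theorem \ref{T:est}, suppose that $\ord(u,p)=\infty$ for all $p\in S$. There is $\theta>0$, depending only on the data, such that $u$ vanishes to infinite order at every point of $B_\theta\times\{0\}$.
\end{lemma}

\begin{proof}
Take $\rho=\theta=1/(eC)$ in \eqref{est}. Then $\int_{Q^\tau_\theta}u^2\le e^{-4\tau}\int_{Q_1}u^2$ for all large $\tau\in\mathbb N+\frac14$. It follows that $\int_{B_\theta\times(-r^2,r^2)}u^2=O(e^{-c/r^2})$ as $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sucp}]
For $p\in S$ and $0<\varrho\le1$, the function $u(x_p+\varrho x,t_p+\varrho^2t)$ is a solution with the same data, relative to the rescaled set. When $\varrho$ is small, its domain is as required in Theorem \ref{T:est}. So that theorem and Lemma \ref{L:loc} apply at every point of $S$.

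Let $G$ be the interior of the set of $x\in\Om$ with $\ord(u,(x,t_0))=\infty$. By Lemma \ref{L:loc}, $G$ contains every $x$ with $(x,t_0)\in S$. In particular, $G\neq\emptyset$. We show that $G$ is closed in $\Om$. Let $x_*\in\overline G\cap\Om$, where we can assume that $(x_*,t_0)\notin S$. For small $\varrho$ we have
\[
|\Ls u|\le M'(|u|+|\nabla u|)\qquad\text{in }Q_{3\varrho}((x_*,t_0))\cap(\Om\times I).
\]
Given $x_1\in G\cap B_\varrho(x_*)$, in this cylinder $u$ satisfies hypothesis (A) relative to the one-point set $\{(x_1,t_0)\}$, with $\delta=1$ and with data independent of $x_1$. Lemma \ref{L:loc} gives $B_{\theta'\varrho}(x_1)\subset G$, with $\theta'$ independent of $x_1$. Taking $x_1$ close to $x_*$, we find $x_*\in G$. Since $\Om$ is connected, $G=\Om$. Off $S$ the function $u$ is continuous by interior regularity, so $u(x,t_0)=0$ there. If $S$ meets every slice, Lebesgue's differentiation theorem gives $u\equiv0$.

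In case (C), fix $\tau_1\ge\tau_0$ in $\mathbb N+\frac14$ and let $N_0=2\tau_1$. Suppose that $\ord(u,\cdot)\ge2\tau$ on $S$ for some $\tau\ge\tau_1$ in $\mathbb N+\frac14$. Since $2\tau>2(\tau+1)-3$, Theorem \ref{T:est} applies with $\tau+1$ at every point of $S$, and \eqref{est} gives $\ord(u,\cdot)\ge2(\tau+1)$ on $S$. By induction the order is infinite on $S$, and the first part applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
For (i), take $S=\{(0,0)\}$ and note that $d^2\le|x|^2+|t|$. For (ii), let $S$ be the graph of $\xi$, so that $d\le|x-\xi(t)|$. If $\alpha\le\frac12$ is a H\"older exponent of $\xi$ and $p\in S$, then $|x-\xi(t)|<Cr^{2\alpha}$ on $Q_r(p)$ for small $r$. Hence $\ord(u,p)=\infty$. For (iii), take $S=E\times I$ and use case (A) or case (C).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:sharp}]
The construction of the regularised distance in \cite[Chapter VI]{St}, carried out with parabolic Whitney cubes, gives a smooth function $\tilde d$ on the complement of $S$ with
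\[
C^{-1}d\le\tilde d\le Cd,\qquad|\nabla\tilde d|\le C,\qquad|\nabla^2\tilde d|+|\p_t\tilde d|\le C/d.
\]
Let $f$ be smooth, with $f'\ge1$, $|f''|\le1$ and $f'\to\infty$ at $+\infty$. Set $u=\exp(-f(\log(1/\tilde d)))$ off $S$ and $u=0$ on $S$. Then $u=O(d^k)$ for every $k$, and
\[
|\Delta u-u_t|\le C\,f'\big(\log(1/\tilde d)\big)^2\,d^{-2}u.
\]
It suffices to let $f'$ grow so slowly that $Cf'(\log(1/\tilde d))^2\le M(d)$ for small $d$.
\end{proof}

\end{document}
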